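\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{DK Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shK}{\mathcal{K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\title{Derived Equivalences of Minimal Models Are Not Functorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The DK conjecture of Bondal--Orlov and Kawamata predicts that the derived category of a smooth minimal model depends only on its birational class. We show that this dependence cannot be made functorial, even in dimension three, where the conjecture is known. In every dimension at least three, there is a smooth projective real variety whose complexification has a smooth minimal model $X$ such that $D(X)$ has no real form. There is also a Calabi--Yau threefold with a birational involution that no autoequivalence of finite order extends. The obstruction is a parity condition. For finite groups acting through isolated standard flops, we prove that it is the only obstruction.
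\end{abstract}

\maketitle

\section{Introduction}

Write $D(X)$ for the bounded derived category of coherent sheaves on a smooth projective variety $X$. A birational class may contain many minimal models, and Bondal and Orlov \cite{BO02} proposed that the category $D(X)$ is what these models have in common. Two birational smooth minimal models are \emph{$K$-equivalent}: their canonical divisors agree on a common resolution. The proposal is thus a case of the following statement.

\begin{conjecture}[Bondal--Orlov \cite{BO02}, Kawamata \cite{Kaw02}]
If $X$ and $X'$ are $K$-equivalent smooth projective varieties, then $D(X)\cong D(X')$.
\end{conjecture}

This holds for standard flops \cite{BO95}, for threefolds \cite{Bri02,Kaw02}, and for simple $K$-equivalences in dimension at most fifteen \cite{RZ}. The companion statement, that an inequality of canonical divisors gives an embedding of derived categories, was proved by Leung and Xie \cite{LX} for a series of Grassmannian flips, but it is false in general \cite{ZZ}.

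These results concern one birational map at a time. For $D(X)$ to be an invariant of the function field in the way that the canonical ring is, the equivalences must also be compatible with composition. Birational automorphisms would then act on $D(X)$, and so would the Galois group of any field over which the birational class is defined. In dimension two this is automatic, because the minimal model is unique. We show that it fails in every higher dimension.

We say that an equivalence $\Phi\colon D(X)\to D(X')$ \emph{extends} a birational map $g$ \emph{over} an open set $U\subset X$ if $\Phi(\shO_x)\cong\shO_{g(x)}$ for all $x\in U$.

\begin{theorem}\label{thm:examples}
Let $n\geq 3$.
\begin{enumerate}
\item There is a smooth projective $n$-fold $V$ over $\RR$ such that $V_\CC$ has a smooth projective minimal model $X$ of general type, and $D(X)$ has no antilinear autoequivalence of finite order. In particular, $D(X)$ is not the complexification of any $\RR$-linear dg category.
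\item There is a smooth projective minimal $n$-fold $X$ of general type with a birational involution whose action on the canonical model is induced by an autoequivalence of $D(X)$, but by none of finite order.
\item There is a smooth projective Calabi--Yau threefold $X$ with a birational involution $\iota$ such that no autoequivalence of finite order extends $\iota$ over its domain of definition.
\end{enumerate}
\end{theorem}

The examples are built from standard flops, and in that setting we can say exactly when a finite group acts. Fix $d\geq1$. Let $R$ be a projective variety of dimension $2d+1$ with finite singular set $\Sigma$, and assume that each singular point is formally isomorphic to the vertex of the cone over the Segre variety $\PP^d\times\PP^d$. For $d=1$ these are ordinary nodes. Let
\begin{equation}\label{setup}
f\colon X\longrightarrow R
\end{equation}
be a projective small resolution. The fibre over $r\in\Sigma$ is $F_r\cong\PP^d$, with normal bundle $\shO(-1)^{\oplus d+1}$. We denote by $\ell_r$ a line in $F_r$. Put $U=R\setminus\Sigma$, which we also regard as an open subset of $X$.

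An automorphism $g$ of $R$ acts birationally on $X$, and it acts on $\Pic X=\Pic U$. We say that $g$ \emph{reverses} $r\in\Sigma$ if $g(r)=r$ and $g$ interchanges the two factors of the projectivized tangent cone $\PP^d\times\PP^d$. Let $\Aut D(X)$ be the group of isomorphism classes of autoequivalences.

\begin{theorem}\label{thm:criterion}
For a finite group $G\subset\Aut R$, the following are equivalent.
\begin{enumerate}
\item There is a homomorphism $G\to\Aut D(X)$, $g\mapsto\Phi_g$, such that $\Phi_g$ extends $g$ over $U$.
\item There are classes $M_g\in\Pic X$ with $M_{gh}=M_g+g_*M_h$ such that
\[
M_g\cdot\ell_r\equiv d \pmod 2\qquad\text{whenever $g$ reverses $r$.}
\]
\end{enumerate}
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item We neither prove nor disprove the DK conjecture itself. What fails in Theorem \ref{thm:examples} is its functorial form. Theorem \ref{thm:criterion} is limited to the singularities described above.

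\item Condition (2) holds with $M_g=0$ if $d$ is even or $G$ has odd order.

\item It is well known that going across an Atiyah flop and back by the Bondal--Orlov functors gives an inverse spherical twist \cite{Tod07,ADM}. This alone is no obstruction, since other equivalences are available. For example, let $X\subset\PP^1\times\PP^3$ be a general hypersurface of bidegree $(2,4)$, with hyperplane classes $H_1,H_2$. The covering involution $\iota$ over $\PP^3$ reverses all $64$ nodes of the Stein factorization, and $\iota_*H_1=4H_2-H_1$. Taking $M_\iota=H_1-2H_2$ in Theorem \ref{thm:criterion}, we see that $\iota$ is extended by an involution of $D(X)$.

\item The closest earlier result known to us is that of Hu and Schimpf \cite{HS}. They glue copies of $D(X)$ along a spherical twist to obtain inequivalent crepant categorical resolutions of a fourfold, which they distinguish by cohomological shifts attached to flopping curves. Their result is a failure of uniqueness, while Theorem \ref{thm:examples}(1) is a failure of descent. Our invariant is a multiplicity of the kernel, and it depends only on a class in $K$-theory.

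\item The equivalences used for (2)$\Rightarrow$(1) are the usual twists of the Bondal--Orlov functor \cite{ADM}, that is, the window equivalences of \cite{Seg11}. In that language, condition (2) says that $G$ preserves a choice of window at each singular point.
\end{enumerate}
\end{remark}

\subsection*{Conventions}
Varieties are complex unless stated otherwise. Functors are derived and exact, and they are $\CC$-linear unless called antilinear. We write $\bar X$ for the conjugate of $X$ and identify its closed points with those of $X$. An antilinear automorphism of $R$ is then an isomorphism $R\to\bar R$, and an antilinear autoequivalence is an equivalence $D(X)\to D(\bar X)$. The convolution $\shK'*\shK$ is the kernel of the functor of $\shK$ followed by that of $\shK'$.

\subsection*{Strategy of Proof}
Suppose that $\Phi$ extends an automorphism $g$ which reverses $r$. Over $U$ it has the form $M\otimes g_*(-)$ for a line bundle $M$. The kernel of $\Phi^2$ has a multiplicity along $F_r\times F_r$, and we show that this multiplicity is congruent to $M\cdot\ell_r+d$ modulo $2$. The multiplicity for $\Phi^{2k}$ is $k$ times as large, so it vanishes if $\Phi$ has finite order. No classification of autoequivalences is needed.

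To obtain Theorem \ref{thm:examples}, we construct threefolds with three reversed nodes whose curves satisfy $[\ell_{13}]=[\ell_{12}]+[\ell_{23}]$. No line bundle has odd degree on all three.

Section \ref{sec:kernels} contains the computations with kernels. Section \ref{sec:criterion} proves Theorem \ref{thm:criterion}. Theorem \ref{thm:examples} is proved for $n=3$ in Section \ref{sec:three} and for $n>3$ in Section \ref{sec:higher}. The Appendix states the facts about Fourier--Mukai functors that we use.

\section{Kernels and Multiplicities}\label{sec:kernels}

Let $f\colon X\to R$ and $f'\colon X'\to R'$ be as in \eqref{setup}, and let $g\colon R\to R'$ be an isomorphism. Near $F_r$, the induced map $X\dashrightarrow X'$ is either an isomorphism or a standard flop. We set $\varepsilon(g,r)=1$ in the first case and $\varepsilon(g,r)=-1$ in the second. These signs are multiplicative under composition, and
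\begin{equation}\label{degree}
g_*M\cdot\ell'_{g(r)}=\varepsilon(g,r)\,M\cdot\ell_r\qquad(M\in\Pic X).
\end{equation}
A linear or antilinear automorphism fixing $r$ reverses $r$ exactly when $\varepsilon(g,r)=-1$.

Let $\Gamma_g\subset X\times X'$ be the closure of the graph, with projections $p$ and $q$. It is the blow-up of $X$ along those $F_r$ with $\varepsilon(g,r)=-1$, and its exceptional divisors are $E_r=F_r\times F'_{g(r)}$. Put
\[
Z_g=\{(x,x') : gf(x)=f'(x')\}=\Gamma_g\cup\bigcup_{r\in\Sigma}F_r\times F'_{g(r)}.
\]

\begin{lemma}\label{lem:support}
If an equivalence $\Phi$ extends $g$ over $U$, then its kernel is supported on $Z_g$. Over $U$, the kernel is a line bundle on the graph of $g$.
\end{lemma}

\begin{proof}
The second statement is Theorem \ref{thm:FM}(2). It implies that the support of the kernel contains $\Gamma_g$.

Let $x\in F_r$. The support of the kernel meets $\{x\}\times X'$ in the support of $\Phi(\shO_x)$. This object is orthogonal to $\shO_{g(y)}=\Phi(\shO_y)$ for all $y\in U$, so it is supported on the exceptional fibres of $f'$. Its support is connected, because its endomorphism ring is $\CC$. Its support meets $F'_{g(r)}$, because $\Gamma_g\to X$ is surjective. Hence it is supported on $F'_{g(r)}$.
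\end{proof}

For varieties of general type, every equivalence has this form. The next lemma is well known (compare \cite{Kaw02,Tod06}), and it makes no assumption on the type of the singularities.

\begin{lemma}\label{lem:ample}
Let $f\colon X\to R$ and $f'\colon X'\to R'$ be crepant resolutions of normal projective varieties with ample Cartier canonical divisors. Assume that $X,X'$ are projective and that $f,f'$ are isomorphisms over the smooth loci. Let $\Phi\colon D(X)\to D(X')$ be an equivalence, and let $g\colon R\to R'$ be the induced isomorphism of canonical models. Then the kernel of $\Phi$ is supported on $\{gf(x)=f'(x')\}$, and a shift of $\Phi$ extends $g$ over the smooth locus of $R$.
\end{lemma}

\begin{proof}
Let $s$ be a pluricanonical form vanishing at $x$. It acts by zero on $\shO_x$. By Theorem \ref{thm:FM}(3), the corresponding form $s'$ acts by zero on $\Phi(\shO_x)$, and so vanishes on its support. This gives the first claim.

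If $f(x)$ is a smooth point, then $\Phi(\shO_x)$ is supported at one point. It is a shifted skyscraper sheaf by Theorem \ref{thm:FM}(4). The shift is locally constant in $x$ by Theorem \ref{thm:FM}(2), hence constant.
\end{proof}

We return to the setting of \eqref{setup}. Let $K(g)$ be the Grothendieck group of bounded coherent complexes on $X\times X'$ supported on $Z_g$. By d\'evissage, it is the Grothendieck group of coherent sheaves on $Z_g$. Convolution gives associative products $K(g')\times K(g)\to K(g'g)$.

For $M\in\Pic X'$, put $\lambda_M=[\shO_{\Gamma_g}\otimes q^*M]$. We say that $\xi\in K(g)$ is \emph{of type $M$} if it agrees with $\lambda_M$ over $U$. By Lemma \ref{lem:support}, the kernel of an equivalence extending $g$ over $U$ has a class of type $M$ for some $M$. If $\xi$ is of type $M$ and $\xi'\in K(g')$ is of type $M'$, then $\xi'*\xi$ is of type $M'+g'_*M$. By the localization sequence, a class of type $M$ can be written as
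\begin{equation}\label{decomp}
\xi=\lambda_M+\sum_{r\in\Sigma}\kappa_r,\qquad \kappa_r\in K_0(F_r\times F'_{g(r)}).
\end{equation}
We write $\operatorname{rk}\kappa_r$ for the rank of $\kappa_r$ on $F_r\times F'_{g(r)}$.

When $\varepsilon(g,r)=1$, the product $F_r\times F'_{g(r)}$ is an irreducible component of $Z_g$. The alternating sum of the lengths of the cohomology sheaves at its generic point defines a homomorphism
\[
\mu_r\colon K(g)\longrightarrow\ZZ,
\]
which we call the \emph{multiplicity} at $r$. In this case $\mu_r(\xi)=\operatorname{rk}\kappa_r$ in \eqref{decomp}.

\begin{lemma}\label{lem:compute}
Consider isomorphisms $R\xrightarrow{g}R'\xrightarrow{g'}R''$ and a point $r\in\Sigma$. Let $F,F',F''$ be the fibres over $r$ and its images, and let $\ell'\subset F'$ be a line. Put $\varepsilon=\varepsilon(g,r)$ and $\varepsilon'=\varepsilon(g',g(r))$. Let $\kappa\in K_0(F\times F')$ and $\kappa'\in K_0(F'\times F'')$. Then:
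\begin{enumerate}
\item $\kappa'*\kappa=0$ in $K_0(F\times F'')$;
\item $\operatorname{rk}(\lambda_{M'}*\kappa)=(\varepsilon')^d\operatorname{rk}\kappa$ and $\operatorname{rk}(\kappa'*\lambda_M)=\varepsilon^d\operatorname{rk}\kappa'$;
\item $\mu_r(\lambda_{M'}*\lambda_M)=0$ if $\varepsilon=\varepsilon'=1$;
\item $\mu_r(\lambda_{M'}*\lambda_M)=(-1)^{d-1}(M\cdot\ell'+d)$ if $\varepsilon=\varepsilon'=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\geq0$ and $a\in\ZZ$, put
\[
\chi_j(a)=\sum_i(-1)^i\chi\Big(\PP^d,\ \textstyle\bigwedge^i\big(\shO(1)^{\oplus j}\big)\otimes\shO(a)\Big).
\]
This is $(-1)^j$ times the $j$-th difference of the polynomial $\binom{a+d}{d}$. Therefore
\[
\chi_{d+1}(a)=0,\qquad \chi_d(a)=(-1)^d,\qquad \chi_{d-1}(a)=(-1)^{d-1}(a+d).
\]
The group $K_0(\PP^d\times\PP^d)$ is generated by exterior products of line bundles, so it suffices to prove (1) and (2) for these.

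(1) The convolution of $A\boxtimes\shO_{F'}(a)$ and $\shO_{F'}(b)\boxtimes A''$ is the class of $A\boxtimes A''$ multiplied by $\chi(\shO_{F'}(a)\otimes_{X'}\shO_{F'}(b))$. The conormal bundle of $F'$ is $\shO(1)^{\oplus d+1}$, so this number is $\chi_{d+1}(a+b)=0$.

(2) We have to compute the generic length of the image of $\shO_{\PP^d}(a)$ under the functor with kernel $\shO_\Gamma$, or under its transpose. Line bundle twists do not change the answer. For an isomorphism the length is $1$. For a flop, the cohomology sheaves of $p^*\shO_F(a)$ are
\[
\mathcal H^{-i}=\textstyle\bigwedge^i\mathcal E^\vee\otimes p_E^*\shO_F(a),\qquad \mathcal E=p_E^*N_{F/X}/\shO_E(E),
\]
where $p_E\colon E=F\times F'\to F$ is the projection. On a fibre of $E\to F'$ the bundle $\mathcal E$ is $\shO(-1)^{\oplus d}$. The length is therefore $\chi_d(a)=(-1)^d$. The transpose is treated symmetrically.

(3) Near $r$ the convolution is supported on the graph of an isomorphism, and this graph does not contain $F\times F''$.

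(4) Near $F'$, both graphs are identified with the blow-up $W$ of $X'$ along $F'$. Up to a line bundle from $X''$, the convolution is the direct image of the pull-back of $M$ to the derived fibre product $W\times_{X'}W$. We may remove the diagonal of $W\times W$, since its image misses the generic point of $F\times F''$. By flat base change to the completed local ring of $R'$, we may also compute on the local model.

There $X'$ is the total space of $T\otimes\shO_{F'}(-1)$ with $\dim T=d+1$, and $F=F''$ is the space of lines in $T$. Over the set of triples $(L_1,x',L_2)\in F\times F'\times F''$ with $L_1\neq L_2$, the fibre product is the intersection of the two line subbundles
\[
L_1\otimes\shO_{F'}(-1),\quad L_2\otimes\shO_{F'}(-1)\ \subset\ T\otimes\shO_{F'}(-1).
\]
They meet in the zero section, with excess bundle $T/(L_1+L_2)\otimes\shO_{F'}(-1)$ of rank $d-1$. The Tor sheaves are the exterior powers of its dual. Pushing forward along $F'$, we obtain the multiplicity $\chi_{d-1}(M\cdot\ell')$.
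\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

\subsection{The parity obstruction}
Let $g$ be an automorphism of $R$ and let $\xi\in K(g)$. We put $\xi^2=\xi*\xi$. If $g\colon R\to\bar R$ is antilinear, we take $X'=\bar X$ and put $\xi^2=\bar\xi*\xi$. In both cases, if $\xi$ is the class of the kernel of $\Phi$, then $\xi^{2k}=(\xi^2)^k$ is the class of the kernel of $\Phi^{2k}$.

\begin{proposition}\label{prop:parity}
Let $g$ be a linear or antilinear automorphism of $R$ which reverses $r$, and let $\xi\in K(g)$ be of type $M$. Then there is an integer $m$ such that, for all $k\geq1$,
\[
\mu_r(\xi^{2k})=(-1)^{d-1}\,k\,(M\cdot\ell_r+d-2m).
\]
In particular, if $g^{2k}=\id$ and $\xi^{2k}=[\shO_\Delta]$ for some $k\geq1$, then $M\cdot\ell_r\equiv d\pmod 2$.
\end{proposition}

\begin{proof}
Choose a decomposition \eqref{decomp} of $\xi$ and put $m=\operatorname{rk}\kappa_r$. For the second factor of $\xi^2$ use the same decomposition, or its conjugate in the antilinear case. Its term at $r$ also has rank $m$. The terms at other singular points do not contribute to $\mu_r$. Parts (4), (2) and (1) of Lemma \ref{lem:compute} give
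\[
\mu_r(\xi^2)=(-1)^{d-1}(M\cdot\ell_r+d)+(-1)^dm+(-1)^dm.
\]

Now let $\eta$ and $\eta'$ be powers of $\xi^2$. Each is of some type, and each lies over an automorphism that fixes $r$ with sign $\varepsilon=1$. Decomposing them as in \eqref{decomp} and applying parts (3), (2) and (1) of the lemma, we get
\[
\mu_r(\eta'*\eta)=\mu_r(\eta')+\mu_r(\eta).
\]
Thus $\mu_r(\xi^{2k})=k\mu_r(\xi^2)$. The last statement follows from $\mu_r([\shO_\Delta])=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}, $(1)\Rightarrow(2)$]
By Lemma \ref{lem:support}, the kernel of $\Phi_g$ over $U$ is that of $M_g\otimes g_*(-)$ for a unique $M_g\in\Pic X$. The isomorphism $\Phi_g\Phi_h\cong\Phi_{gh}$ and the uniqueness of kernels give $M_{gh}=M_g+g_*M_h$. Each $\Phi_g$ has finite order, so Proposition \ref{prop:parity} gives the congruences.
\end{proof}

\subsection{Construction of the action}
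First consider the local model $X\xleftarrow{p}W\xrightarrow{q}X^+$ of the flop, with exceptional divisor $E$. For $t\in\frac d2+\ZZ$, define
\[
\Psi_t=q_*\Big(\shO\big((t+\tfrac d2)E\big)\otimes p^*(-)\Big).
\]
We use the same notation for the functor in the opposite direction. We have $\shO(E)=p^*\shO(-1)\otimes q^*\shO(-1)$. Hence $\Psi_t$ is an equivalence by Theorem \ref{thm:BO}, and
\begin{equation}\label{shift}
\Psi_t\big(\shO(m)\otimes-\big)\cong\shO(-m)\otimes\Psi_{t-m}(-).
\end{equation}
Both relative canonical divisors equal $dE$, so the right adjoint of $\Psi_t$ is $\Psi_{-t}$. Thus
\begin{equation}\label{inverse}
\Psi_{-t}\circ\Psi_t\cong\id.
\end{equation}
Complexes supported on the exceptional fibres depend only on the formal neighbourhoods of these fibres, and so do their pull-backs, push-forwards and twists. We may therefore apply these formulas to such complexes on any $X$ as in \eqref{setup}.

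\begin{proof}[Proof of Theorem \ref{thm:criterion}, $(2)\Rightarrow(1)$]
By \eqref{degree} and the cocycle condition, the formula
\[
g\cdot(r,t)=\big(g(r),\ \varepsilon(g,r)\,t+M_g\cdot\ell_{g(r)}\big)
\]
defines an action of $G$ on $\Sigma\times\RR$. It preserves $\Sigma\times(\frac d2+\ZZ)$.

The stabilizer of $r$ is finite, so its elements with $\varepsilon=1$ act trivially on $\{r\}\times\RR$. The elements $g$ that reverse $r$, if there are any, all act by one and the same reflection. Its fixed point is $\frac12M_g\cdot\ell_r$, which lies in $\frac d2+\ZZ$ by assumption. Choosing a fixed point over one point of each orbit in $\Sigma$ and translating it by $G$, we obtain numbers $t_r\in\frac d2+\ZZ$ with
\begin{equation}\label{invariant}
t_{g(r)}=\varepsilon(g,r)\,t_r+M_g\cdot\ell_{g(r)}\qquad(g\in G,\ r\in\Sigma).
\end{equation}

Using the projections $p,q\colon\Gamma_g\to X$, define
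\[
\Phi_g=M_g\otimes q_*\Big(\shO\Big(\sum_{\varepsilon(g,r)=-1}(t_r+\tfrac d2)E_r\Big)\otimes p^*(-)\Big).
\]
This functor sends $\shO_x$ to $\shO_{g(x)}$ for $x\in U$. Near $F_r$, up to a subsequent twist by a line bundle, it is either induced by an isomorphism or equal to $\Psi_{t_r}$. It is therefore fully faithful on the spanning class of skyscraper sheaves, and hence fully faithful. Its right adjoint has the same local form, so it is fully faithful too. Thus $\Phi_g$ is an equivalence.

We now compare $\Phi_g\Phi_h$ with $\Phi_{gh}$ near $F_r$. Identify the formal germs of $R$ at $r$, $h(r)$ and $gh(r)$ by means of $h$ and $g$. Write $\sim$ for isomorphism up to a subsequent twist by a line bundle. Put $\varepsilon=\varepsilon(h,r)$, $\varepsilon'=\varepsilon(g,h(r))$ and $m=M_h\cdot\ell_{h(r)}$. By \eqref{invariant} we have $t_{h(r)}-m=\varepsilon t_r$. Then \eqref{shift} and \eqref{inverse} give
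\[
\Phi_g\Phi_h\sim
\begin{cases}
\id & \text{if }(\varepsilon,\varepsilon')=(1,1),\\
\Psi_{t_r} & \text{if }(\varepsilon,\varepsilon')=(-1,1),\\
\Psi_{t_{h(r)}-m}=\Psi_{t_r} & \text{if }(\varepsilon,\varepsilon')=(1,-1),\\
\Psi_{t_{h(r)}-m}\Psi_{t_r}=\Psi_{-t_r}\Psi_{t_r}\cong\id & \text{if }(\varepsilon,\varepsilon')=(-1,-1).
\end{cases}
\]
In each case $\Phi_g\Phi_h\sim\Phi_{gh}$. Consequently $\Phi_g\Phi_h\Phi_{gh}^{-1}$ fixes every skyscraper sheaf on $X$. By Theorem \ref{thm:FM}(2), it is the twist by a line bundle. On $U$ this line bundle is $M_g+g_*M_h-M_{gh}=0$. Since $\Pic X=\Pic U$, it is trivial.
\end{proof}

\section{Proof of Theorem \ref{thm:examples}: $n=3$}\label{sec:three}

From now on $d=1$, so that $F_r=\ell_r$.

\subsection{Two families of nodal threefolds}
For each $i\geq1$, fix a real plane curve $B_i$ of degree $i+3$ which has a real point and whose coefficients are algebraically independent over $\QQ$. Over $\CC$ it is a generic plane curve of its degree. It is therefore smooth, it has no nontrivial automorphism, and its Jacobian $J_i$ is simple. The genera are distinct, so $\Hom(J_i,J_j)=0$ for $i\neq j$.

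We consider projective hypersurfaces
\[
R=\{uv=z_1z_2z_3\}\subset B
\]
in a smooth fourfold $B$, where $u,v,z_1,z_2,z_3$ are sections of line bundles chosen in one of two ways.

\begin{enumerate}
\item[(A)] $B$ is the total space of $\shO_{\PP^3}(e)$, $e\geq4$, with tautological section $y$. We take $u=y-h$ and $v=y+h$. Here $h,z_1,z_2,z_3$ are forms on $\PP^3$ of degrees $e,1,1,2e-2$. Let $\iota$ be the involution $y\mapsto-y$ of $R$.
\item[(B)] $B=B_1\times B_2\times B_3\times B_4$, with a very ample real line bundle $A$. We take $u=a+\sqrt{-1}\,b$ and $v=a-\sqrt{-1}\,b$. Here $a,b\in H^0(A^3)$ and $z_1,z_2,z_3\in H^0(A^2)$. When these five sections are real, let $c$ be the complex conjugation of $R$.
\end{enumerate}

Define $X$ inside a $\PP^1\times\PP^1$-bundle over $B$, with fibre coordinates $[\alpha_0:\alpha_1]$ and $[\beta_0:\beta_1]$, by
\begin{equation}\label{equations}
u\alpha_1=z_1\alpha_0,\qquad \alpha_0\beta_1=z_2\alpha_1\beta_0,\qquad v\beta_0=z_3\beta_1.
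\end{equation}
It is covered by three charts:
\[
\begin{array}{ll}
\alpha_1=\beta_1=1: & u=z_1z_2\beta_0,\quad z_3=v\beta_0;\\
\alpha_1=\beta_0=1: & u=z_1\alpha_0,\quad z_2=\alpha_0\beta_1,\quad v=z_3\beta_1;\\
\alpha_0=\beta_0=1: & z_1=u\alpha_1,\quad v=z_2z_3\alpha_1.
\end{array}
\]
The projection $f\colon X\to R$ is an isomorphism away from the sets
\[
\Sigma_{ij}=\{u=v=z_i=z_j=0\},\qquad 1\leq i<j\leq3.
\]

\begin{lemma}\label{lem:nodes}
The sections can be chosen, and chosen real in case {\rm(B)}, so that the following hold.
\begin{enumerate}
\item The singular points of $R$ are the points of the sets $\Sigma_{ij}$. They are nodes, and $f$ is a small resolution.
\item There are nodes $r_{ij}\in\Sigma_{ij}$ whose exceptional curves satisfy
\[
[\ell_{13}]=[\ell_{12}]+[\ell_{23}]\quad\text{in }H_2(X,\ZZ).
\]
\item These three nodes are reversed by $\iota$ in case {\rm(A)} and by $c$ in case {\rm(B)}.
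\end{enumerate}
\end{lemma}

\begin{proof}
For a general choice, the divisors of $u,v,z_1,z_2,z_3$ have simple normal crossings. In case (A) this follows from the same property of $h,z_1,z_2,z_3$ on $\PP^3$. Multiply $z_1$ by a general scalar. By Bertini's theorem, $R$ is then smooth outside $\{uv=z_1z_2z_3=0\}$. At a point of this set, the sections that vanish are part of a system of local coordinates. So $R$ is singular there exactly when $u$, $v$ and two of the $z_i$ vanish, and the singularity is a node. Over such a point, \eqref{equations} reduces to one of the two small resolutions. The exceptional curve has bidegree
\begin{equation}\label{bidegree}
(1,0)\text{ over }\Sigma_{12},\qquad(0,1)\text{ over }\Sigma_{23},\qquad(1,1)\text{ over }\Sigma_{13}
\end{equation}
with respect to the two tautological line bundles. Hence (1) holds on a dense Zariski open subset $S^\circ$ of the affine space $S$ of all choices. We write $R_s$ and $X_s$ for the varieties given by $s\in S$.

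For (2), choose a point $o\in B$ and a special parameter $s_0\in S$ for which all five sections vanish at $o$, and any four of their differentials at $o$ are linearly independent. In case (A), take $o$ on the zero section, with $dz_1,dz_2,dz_3$ independent and $dh=dz_1+dz_2+dz_3$. In case (B), take $o$ and the sections real, with $da,db,dz_1,dz_2$ independent and $dz_3=da+dz_1+dz_2$.

The fibre of $X_{s_0}$ over $o$ is the pair of lines $\{\alpha_0\beta_1=0\}$. We claim that $X_{s_0}$ is smooth of dimension three along it. In the three charts, the differentials of the equations in the directions of $B$ are
\[
(du,\ dz_3-\beta_0dv),\qquad (du-\alpha_0dz_1,\ dz_2,\ dv-\beta_1dz_3),\qquad (dz_1-\alpha_1du,\ dv).
\]
Since $\alpha_0\beta_1=0$, each list involves at most four of the five differentials. Each list is therefore linearly independent, which proves the claim. Also, $o$ is an isolated point of each $\Sigma_{ij}$, so it is an isolated singular point of $R_{s_0}$.

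Take a small Milnor ball $\mathbb B\subset B$ for $(R_{s_0},o)$, and let $N_s\subset X_s$ be its inverse image. By Ehresmann's theorem, the compact manifolds with boundary $N_s$ form a trivial differentiable family for $s$ near $s_0$. The manifold $N_{s_0}$ retracts by deformation onto the pair of lines. Hence the bidegree defines an isomorphism
\[
H_2(N_s,\ZZ)\cong\ZZ^2
\]
for $s=s_0$, and so for all nearby $s$.

Choose $s\in S^\circ$ near $s_0$. In case (B) we can choose it real, since the real points of $S^\circ$ are dense in $S(\RR)$. By the implicit function theorem, each $\Sigma_{ij}$ has exactly one point $r_{ij}$ near $o$. The three curves $\ell_{ij}$ lie in $N_s$, and \eqref{bidegree} gives the relation in (2).

In case (A), the involution $\iota$ fixes $r_{ij}$, because $y=0$ there. In case (B), the conjugation $c$ preserves $\Sigma_{ij}$ and fixes $o$, so it fixes $r_{ij}$ by uniqueness. In both cases the surfaces $\{u=z_i=0\}$ and $\{v=z_i=0\}$ are interchanged. Their tangent planes at $r_{ij}$ belong to different rulings of the tangent cone. This proves (3).
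\end{proof}

Fix $R$ and $X$ as in Lemma \ref{lem:nodes}, and let $g$ stand for $\iota$ in case (A) and for $c$ in case (B).

\begin{proposition}\label{prop:none}
Let $\xi\in K(g)$ be of type $M$, for any $M$. Then $\xi^{2k}\neq[\shO_\Delta]$ for all $k\geq1$.
\end{proposition}

\begin{proof}
Otherwise $M$ has odd degree on each of $\ell_{12}$, $\ell_{23}$ and $\ell_{13}$, by Proposition \ref{prop:parity}. This contradicts $[\ell_{13}]=[\ell_{12}]+[\ell_{23}]$.
\end{proof}

In case (B) we must also exclude other real structures. The next lemma is stated in the form needed in Section \ref{sec:higher}. Put $Y=B_5\times\dots\times B_{n+1}$, which is a point if $n=3$.

\begin{lemma}\label{lem:rigid}
In case {\rm(B)}, the variety $R\times Y$ has no nontrivial automorphism.
\end{lemma}

\begin{proof}
Let $\widetilde R$ be the blow-up of the nodes of $R$. The divisor $R\subset B$ is ample, and the fibres of $\widetilde R\to R$ are simply connected. By the Lefschetz hyperplane theorem,
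\[
H_1(\widetilde R,\ZZ)=H_1(R,\ZZ)=H_1(B,\ZZ).
\]
So the Albanese map of $\widetilde R\times Y$ is the composition $\widetilde R\times Y\to\prod B_i\to\prod J_i$.

An automorphism $\gamma$ of $R\times Y$ preserves the singular locus and lifts to $\widetilde R\times Y$. It therefore induces an automorphism of the variety $\prod J_i$. Since $\Hom(J_i,J_j)=0$ for $i\neq j$, this is a product of automorphisms of the varieties $J_i$. The $i$-th one preserves the image of $R\times Y$ in $J_i$, which is $B_i$, and it is the identity on $B_i$ because $\Aut B_i=1$. As $R\times Y$ is embedded in $\prod B_i$, we get $\gamma=\id$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:examples} for threefolds}

(3) Take case (A) with $e=4$. Then $R$ is a double cover of $\PP^3$ branched along a nodal octic. Hence $K_X=0$ and $H^1(\shO_X)=H^2(\shO_X)=0$. The involution $\iota$ reverses every node, by the argument of Lemma \ref{lem:nodes}(3), so its domain of definition on $X$ is $U$. If $\Phi$ extends $\iota$ over $U$, then the class of its kernel is of some type $M$ by Lemma \ref{lem:support}. By Proposition \ref{prop:none}, $\Phi$ has infinite order.

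(2) Take case (A) with $e=5$. Then $K_R$ is ample and $K_X=f^*K_R$. The Bondal--Orlov functor with kernel $\shO_{\Gamma_\iota}$ induces $\iota$ on the canonical model $R$. Suppose that $\Phi$ has finite order and induces $\iota$. By Lemma \ref{lem:ample}, a shift of $\Phi$ extends $\iota$ over $U$. This shift is zero, because $\Phi$ has finite order. Lemma \ref{lem:support} and Proposition \ref{prop:none} give a contradiction.

(1) Take case (B), and let $V$ be the blow-up of the real variety $R$ along its singular locus. By adjunction $K_R$ is ample, so $X$ is a smooth minimal model of $V_\CC$ of general type. Suppose that $\Phi$ is an antilinear autoequivalence of finite order. By Lemma \ref{lem:ample}, it extends an isomorphism $R\to\bar R$ over $U$, and again there is no shift. By Lemma \ref{lem:rigid}, this isomorphism is $c$. This contradicts Proposition \ref{prop:none}. Finally, complex conjugation on the complexification of an $\RR$-linear dg category is an antilinear autoequivalence whose square is the identity. So $D(X)$ has no real form. \qed

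\section{Higher dimensional case: $n>3$}\label{sec:higher}

Take the threefolds $X$ and $V$ used for parts (1) and (2) above, and let $Y=B_5\times\dots\times B_{n+1}$. The product $X\times Y$ is a smooth minimal $n$-fold with canonical model $R\times Y$. In case (A), the birational involution $\iota\times\id$ is induced by the autoequivalence with kernel $\shO_{\Gamma_\iota}\boxtimes\shO_{\Delta_Y}$. In case (B), $X\times Y$ is birational to the complexification of the real variety $V\times Y$. We identify $\bar Y$ with $Y$ through its real structure, and we fix a real point $y_0\in Y$.

Suppose that $\Phi$ is an autoequivalence of $D(X\times Y)$ with $\Phi^{2k}\cong\id$ for some $k\geq1$. In case (A), assume that it induces $\iota\times\id$. In case (B), assume that it is antilinear; then it induces $c\times\id$ by Lemma \ref{lem:rigid}. Write $X'=X$ in case (A) and $X'=\bar X$ in case (B).

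By Lemma \ref{lem:ample}, the kernel of $\Phi$ is supported on $Z_g\times\Delta_Y$. As before there is no shift, so over $U\times Y$ the kernel is a line bundle on the graph. By d\'evissage, its class is the direct image of a unique class $\Xi$ on $X\times X'\times Y$ with support in $Z_g\times Y$.

Direct image along the diagonal of $Y$ takes convolution relative to $Y$ to ordinary convolution. Restriction to the fibre over $y_0$ takes convolution relative to $Y$ to convolution of kernels on the threefolds. It also commutes with conjugation, since $y_0$ is real. Hence $\xi=\Xi|_{y_0}\in K(g)$ is of some type $M$ and satisfies $\xi^{2k}=[\shO_\Delta]$. This contradicts Proposition \ref{prop:none}, and completes the proof of Theorem \ref{thm:examples}. \qed

\appendix

\section{Background on Fourier--Mukai functors}

\begin{theorem}\label{thm:FM}
Let $\Phi\colon D(X)\to D(X')$ be an equivalence, where $X$ and $X'$ are smooth and projective.
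\begin{enumerate}
\item $\Phi$ is given by a kernel in $D(X\times X')$, unique up to isomorphism. Composition of functors corresponds to convolution of kernels.
\item The set of points $x$ for which $\Phi(\shO_x)$ is the skyscraper sheaf of a point is open. Over this set, the kernel is a line bundle on the graph of a morphism.
\item $\Phi$ induces an isomorphism $s\mapsto s'$ of canonical rings. Under the isomorphism $\Phi(-\otimes\omega_X^m)\cong\Phi(-)\otimes\omega_{X'}^m$, multiplication by $s$ corresponds to multiplication by $s'$.
\item Suppose that $P\in D(X')$ has zero-dimensional support, $\Hom(P,P)=\CC$, and $\Hom(P,P[i])=0$ for $i<0$. Then $P$ is a shift of the skyscraper sheaf of a point.
\end{enumerate}
\end{theorem}

Part (1) is Orlov's theorem \cite{Orl97}; see \cite[Theorem 5.14, Proposition 5.10]{Huy06}. For (2), see \cite[Corollaries 5.23 and 6.14]{Huy06} and their proofs. Part (3) is \cite[Proposition 6.1]{Huy06} together with the construction given there; see also \cite{Tod06}. Part (4) is \cite[Lemma 4.5]{Huy06}.

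\begin{theorem}[Bondal--Orlov {\cite[Theorem 3.6]{BO95}}]\label{thm:BO}
Let $X$ be a smooth projective variety containing $\PP^d$ with normal bundle $\shO(-1)^{\oplus d+1}$. Let $X\xleftarrow{p}W\xrightarrow{q}X^+$ be the standard flop, and assume that $X^+$ is projective. Then $q_*p^*\colon D(X)\to D(X^+)$ is an equivalence.
\end{theorem}

The functor and its adjoint are local over the contraction of $\PP^d$. Applying the theorem to the projective completion of the total space of $\shO(-1)^{\oplus d+1}$ gives the same statement for the local model.

\end{document}
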